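\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{note}{Note}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\LD}{\mathbf{LD}}
\newcommand{\LDm}{\mathbf{LD}^{\mathrm{mod}\,2}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}

\title{Stiefel--Whitney currents from a cone and a cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
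Harvey and Zweck attach a mod 2 current of degree $q$ to every atomic
collection of $n-q+1$ sections of a real vector bundle of rank $n$. When
$q$ is odd or $q=n$ they also attach a twisted integral current. Their
theorem says that these currents are closed and locally integrally flat,
and that they represent the Stiefel--Whitney classes of the bundle.

A short proof is given, with the same hypotheses and conclusions. It rests
on two identities. The first computes the boundary of the cone over an
atomic section, and replaces the appeal to the Harvey--Semmes theory of
divisors. The second is the cocycle condition for one cellular Euler
cocycle, and replaces the construction of a Bockstein by means of currents.
Federer's theorem on flat currents and cohomology, which is needed to state
the result, is treated in an appendix.
\end{abstract}

\maketitle

\noindent\textbf{Contents}

\smallskip\noindent
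1. Introduction.\\
2. Divisors and cones.\\
3. Dependency currents.\\
4. The Stiefel--Whitney classes.\\
A. Flat currents and cohomology.

\section{Introduction}

The set where $m=n-q+1$ generic sections of a real rank $n$ bundle
$F\to X$ become dependent is a mod 2 cycle dual to $w_q(F)$. Harvey and
Zweck \cite{HZ} showed that genericity can be replaced by an integrability
condition, atomicity, provided that the cycle is replaced by a current.
Their current $\LDm(\nu)$ represents $w_q(F)$. For odd $q$ it is the
reduction of a twisted current $\LD(\nu)$, which represents the twisted
integral class $\widetilde W_q(F)$. The purpose of this paper is to prove
these results more simply (Theorems 3.2 and 4.1, and Corollary 4.2).

The proof in \cite{HZ} has three parts. First, it is quoted from Harvey and
Semmes \cite{HS} that the divisor of an atomic section of an oriented
bundle is independent of the frame, is locally integrally flat, and
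represents the integral Euler class. A double cover extends this to
nonorientable bundles. Second, the mod 2 class is read off from the formula
for the top Stiefel--Whitney class of a tensor product. Third, the integral
class is identified by a current equation. This needs an auxiliary atomic
collection of $m+1$ sections, subject to a finite mass hypothesis and a
Hausdorff measure hypothesis. It also needs a restriction formula for
divisors, proved with Federer's support theorem, and a separate argument
when $q=1$ (see \cite[3.11, 4.10, 4.12]{HZ}). We keep the second part,
which takes a few lines, and replace the other two.

In Section 2 the required theory of divisors is derived from the definition
of atomicity. If $s$ is an atomic section of $p:V\to Y$, the rays through
$-s$ sweep out a locally rectifiable current $C$ in $V$, and
\[
dC=p^*\Div(s)-[0_V],
\]
where $[0_V]$ is the zero section (Proposition 2.5). Since $C$ involves no
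frame, neither does the divisor. Slicing $C$ shows that the divisor is
locally integrally flat. Passing to cohomology gives the Euler class.
Orientability plays no role, and no two sections are ever compared.

The use of such a cone is the finite volume method of Harvey and Lawson
\cite{HL2,HL3}; see also Cibotaru \cite{C}. Limits of the kind in Lemma 2.2
are basic to \cite{HL1}. For Sobolev maps into spheres, the cone formula
has a counterpart in the description of the boundary of a graph by
Giaquinta, Modica and Sou\v cek \cite{GMS}. The slicing step corresponds to
the theorem of Alberti, Baldo and Orlandi \cite{ABO} that the Jacobian is
the boundary of almost every level set.

The dependency currents are defined in Section 3, and their classes are
found in Section 4. An Euler cocycle on $X\times\PP^m$, evaluated on the
top two cells of $\PP^m$, gives twisted cochains $z_{q-1}$ and $z_q$ on $X$
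which lift $w_{q-1}$ and $w_q$. For odd $q$ the cocycle condition reads
\[
\delta z_{q-1}=2z_q,
\]
and this finishes the proof. The top cell is the hemisphere along which a
divisor is cut in \cite{HZ}. The gain is that a cochain, unlike a current,
can be evaluated on it without any regularity hypothesis. The same algebra
underlies Steenrod's cup-$i$ products \cite{St}.

No result of \cite{HS} or \cite{HZ} is assumed. We use textbook algebraic
topology and sheaf theory, and the pushforward, slicing and deformation
theorems for rectifiable currents \cite{F}.

\section{Divisors and cones}

Manifolds are smooth, paracompact and without boundary. They need not be
compact or orientable. The letter $L$ denotes a local system of infinite
cyclic groups, so that $L\otimes L=\Z$ and $L/2L=\Z_2$ canonically. The
system of integers twisted by the orientations of a bundle $V$ is written
$\Z_V$.

An \textbf{$L$-twisted current} of degree $k$ on $Y$ is a $k$-form with
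distribution coefficients and values in $L\otimes\R$. It acts on test forms
twisted by $L\otimes\Z_{TY}$ through $T(\phi)=\int T\wedge\phi$. Thus
$dT(\phi)=(-1)^{k+1}T(d\phi)$. It is \textbf{locally integrally flat} if it
equals $A+dB$, with $A$ and $B$ locally rectifiable (with integer
multiplicities). These currents form a complex $\cF^*(Y,L)$. A
\textbf{mod 2 current} will mean an element of $\cF^*(Y,L)/2\cF^*(Y,L)$.
The cohomology class of such a current is defined by Federer's theorem,
which we use in the following form (see the Appendix).

\begin{itemize}
\item[(F1)] Membership in $\cF^*(Y,L)$ is a local condition, and this
complex computes $H^*(Y,L)$. The mod 2 currents form a complex of sheaves
which is independent of $L$, and they compute $H^*(Y,\Z_2)$. The quotient
map induces the reduction $\rho:H^*(Y,L)\to H^*(Y,\Z_2)$.
\item[(F2)] A closed submanifold represents its Poincar\'e dual. Pullback
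of currents to the total space of a vector bundle induces the usual
pullback. If $P$ is a compact manifold, pushforward by $X\times P\to X$
induces, up to sign, the slant product with the (twisted or mod 2)
fundamental class of $P$.
\end{itemize}

\subsection*{A. Atomic functions}

Let $u:Y\to\R^n$ be smooth, with zero set $Z$. Using any metric on $Y$, put
\[
g_k=\sum_{|I|=k}\frac{|du^I|}{|u|^k}\quad\text{on }Y\setminus Z,
\qquad g_k=0\quad\text{on }Z,
\]
where $du^I=du_{i_1}\wedge\dots\wedge du_{i_k}$. Write $v$ for the
coordinate on $\R^n$ and $dv=dv_1\wedge\dots\wedge dv_n$. Let $\theta$ be
the pullback under $v\mapsto v/|v|$ of the invariant volume form of total
mass one on $S^{n-1}$. For $n=1$ this means $\theta=v/(2|v|)$.

\begin{definition}[\cite{HS,HZ}]
For $n>1$ the function $u$ is \textbf{atomic} if $g_k\in\Lloc(Y)$ for all
$k<n$, and $Z$ contains no component of $Y$. For $n=1$ it is atomic if
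$\log|u|\in\Lloc(Y)$. The \textbf{divisor} of an atomic function is
\[
\Div(u)=d(u^*\theta).
\]
\end{definition}

Here $u^*\theta$ is extended by zero across $Z$. It is locally integrable,
being bounded by a multiple of $g_{n-1}$. It is smooth and closed off $Z$,
so $\Div(u)$ is a closed current supported in $Z$.

\begin{lemma}
Let $u$ be atomic. Then $Z$ has measure zero. For every test form $\omega$
on $\R^n$,
\[
\lim_{t\to\infty}(tu)^*\omega=\Bigl(\int_{\R^n}\omega\Bigr)\Div(u)
\]
as currents, the right side being read as zero if $\deg\omega<n$.
\end{lemma}

\begin{proof}
If $\omega$ has degree $k<n$ and is supported in $\{|v|\le r\}$, then
\begin{equation}\label{dom}
|(tu)^*\omega|\le \mathrm{const}\cdot r^k g_k\,
\mathbf 1_{\{|u|\le r/t\}}\qquad\text{on }Y\setminus Z.
\end{equation}
The right side tends to zero in $\Lloc(Y)$ by dominated convergence.

For $n=1$ it is clear that $Z$ is null. For $n>1$ take a test function $h$
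equal to $1$ near the origin. The form $(tu)^*dh$ vanishes on $Z$, so it
tends to zero by \eqref{dom}. Also $h(tu)\to\mathbf 1_Z$ boundedly. Hence
$d\mathbf 1_Z=0$, and $\mathbf 1_Z$ is almost everywhere constant on each
component. The constant is zero because $u\neq0$ on a nonempty open subset
of that component. So $Z$ is null, and \eqref{dom} proves the case
$\deg\omega<n$.

Let $\deg\omega=n$. Choose a smooth function $\chi$ equal to $0$ near the
origin and to $1$ outside a ball. Then $d(\chi\theta)$ has compact support
and integral one. So $\omega=(\int\omega)\,d(\chi\theta)+d\eta$ for some
test form $\eta$. Now $(tu)^*\eta\to0$, and
$(tu)^*(\chi\theta)=\chi(tu)\,u^*\theta\to u^*\theta$ in $\Lloc$. Apply $d$.
\end{proof}

\subsection*{B. The cone over a section}

Let $p:V\to Y$ be a real bundle of rank $n$. A smooth section $s$ is
\textbf{atomic} if its coordinate expression $u$ in each local frame is
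atomic. The frame also trivializes $\Z_V$, so $\Div(u)$ may be regarded as
a $\Z_V$-twisted current on the domain of the frame.

The zero section defines a $p^*\Z_V$-twisted current $[0_V]$ on $V$, given
in a frame by $\delta_0(v)\,dv$. By (F2) it represents the image of the
Thom class in $H^n(V,p^*\Z_V)$. This image is $p^*e(V)$, by the definition
of the \textbf{twisted Euler class} $e(V)\in H^n(Y,\Z_V)$. Recall that
$\rho\,e(V)=w_n(V)$; see \cite[\S\S8--9]{MS}.

The next theorem is due to \cite{HS} for oriented bundles, and to
\cite{HZ} in general.

\begin{theorem}\label{div}
Let $s$ be an atomic section of $V$. The local currents $\Div(u)$ fit
together to form a $\Z_V$-twisted current $\Div(s)$ on $Y$. It is closed,
locally integrally flat, supported in the zero set of $s$, and represents
$e(V)$.
\end{theorem}

The proof depends on one formula. Write $TV\cong p^*(V\oplus TY)$, with the
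fibre first. The test forms for $p^*\Z_V$-twisted currents on $V$ are then
twisted by $p^*\Z_{TY}$. Their pullbacks by a section can therefore be
integrated over $Y$, and their pullbacks by
\[
\Phi:[0,\infty)\times Y\to V,\qquad \Phi(t,y)=-t\,s(y),
\]
can be integrated over $[0,\infty)\times Y$, without choosing orientations.

\begin{proposition}[The cone formula]
If $s$ is atomic, then
\[
C(\phi)=(-1)^n\int_{[0,\infty)\times Y}\Phi^*\phi
\]
defines a locally rectifiable $p^*\Z_V$-twisted current of degree $n-1$ on
$V$. Over the domain of any frame,
\begin{equation}\label{cone}
dC+[0_V]=p^*\Div(u).
\end{equation}
\end{proposition}

\begin{proof}
Both claims are local on $Y$. So let $Y$ be open in $\R^N$ and let
$V=\R^n\times Y$, with $\Phi(t,y)=(-tu(y),y)$.

The map $\Phi$ embeds $(0,\infty)\times(Y\setminus Z)$, and $Z$ is null. For
the first claim we must show that the image has finite volume in each
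compact subset of $V$. Consider a coordinate form $dv^I\wedge dy^J$ of
degree $N+1$, and put $k=|I|$, so that $1\le k\le n$. Only the terms
containing $dt$ survive in its pullback. Hence, off $Z$,
\[
\int_0^{r/|u|}|\Phi^*(dv^I\wedge dy^J)|\,dt
\le\int_0^{r/|u|}t^{k-1}|u|^kg_{k-1}\,dt=\frac{r^k}{k}\,g_{k-1}.
\]
This is locally integrable on $Y$ for every $r$, as required.

By Stokes' theorem on $[0,t]\times Y$,
\[
(dC+[0_V])(\phi)=\lim_{t\to\infty}\int_Y(-ts)^*\phi .
\]
Take $\phi=\omega\wedge\psi$, with $\omega$ a test form on $\R^n$ and
$\psi$ a test form on $Y$. Such products span a dense subspace. By Lemma
2.2, applied to the pullback of $\omega$ under $v\mapsto-v$, the limit is
zero if $\deg\omega<n$. If $\deg\omega=n$ it is
$(-1)^n(\int\omega)\Div(u)(\psi)$. In both cases it equals
$\int_{\R^n\times Y}p^*\Div(u)\wedge\omega\wedge\psi$.
\end{proof}

\begin{example}
For $Y=\R$ and $u(y)=y$, the cone is the function
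$C=\mathbf 1_{\{y>0\}}-\mathbf 1_{\{v>0\}}$. Formula \eqref{cone} says that
$dC=\delta_0(y)\,dy-\delta_0(v)\,dv$.
\end{example}

\begin{proof}[Proof of Theorem \ref{div}]
The left side of \eqref{cone} involves no frame, and $p^*$ is injective on
currents. So the local divisors agree on overlaps. They define a closed
current $\Div(s)$ supported in the zero set.

To prove flatness we may work locally, by (F1). For almost every
$a\in\R^n$, the slice of $C$ by $\{v=a\}$ is a locally rectifiable current
$C_a$ of degree $n-1$ on $Y$, and
\[
C(h\,dv\wedge\xi)=\int h(a)\,C_a(\xi)\,da
\]
for test functions $h$ on $\R^n$ and test forms $\xi$ on $Y$. This is the
coarea formula \cite[4.3.2, 4.3.8]{F}. Evaluate \eqref{cone} on
$h\,dv\wedge\psi$. The zero section contributes nothing. After cancelling
$(-1)^n$ we obtain
\[
\int h(a)\,dC_a(\psi)\,da=\int h(a)\Div(u)(\psi)\,da .
\]
Here $h$ is arbitrary. Letting $\psi$ run through a countable dense set of
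test forms, we conclude that $\Div(u)=dC_a$ for almost every $a$. Thus
$\Div(s)$ is locally integrally flat.

Finally, $C$ is locally rectifiable, so \eqref{cone} and (F2) give
$p^*[\Div(s)]=p^*e(V)$ in $H^n(V,p^*\Z_V)$. Since $p$ is a homotopy
equivalence, $[\Div(s)]=e(V)$.
\end{proof}

\section{Dependency currents}

In this section we recall the currents of \cite{HZ}. Let $F\to X$ be a real
bundle of rank $n$, let $1\le q\le n$, and let $\nu=(\nu_1,\dots,\nu_m)$ be
an ordered collection of $m=n-q+1$ smooth sections. Let $U$ be the
tautological line bundle over $\PP^k=\PP(\R^{k+1})$. Omitting pullbacks
from the notation, put
\[
H_k=\Hom(U,F)\quad\text{over }X\times\PP^k .
\]
The map $(t_1,\dots,t_m)\mapsto\sum t_i\nu_i(x)$, restricted to lines in
$\R^m$, is a section $\tilde\nu$ of $H_{m-1}$. The projection
$\pi:X\times\PP^{m-1}\to X$ carries its zero set onto the set where the
$\nu_i$ are linearly dependent.

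A current twisted by $L\otimes\Z_{T\PP^{m-1}}$, with $L$ a local system on
$X$, pushes forward under $\pi$ to an $L$-twisted current. Twisting is
invisible mod 2, so every mod 2 current can be pushed forward. Since
$T\PP^{m-1}\oplus\R\cong(U^*)^{\oplus m}$, we have
\[
\Z_{H_k}=\Z_F\otimes\Z_U^{\otimes n}
\qquad\text{and}\qquad
\Z_{T\PP^{m-1}}\cong\Z_U^{\otimes m}.
\]
Hence $\Z_{H_{m-1}}\cong\Z_F\otimes\Z_{T\PP^{m-1}}$ when $q$ is odd, for
then $m\equiv n\pmod 2$. The same holds when $q=n$, for then $\PP^{m-1}$ is
a point, $H_0=F$ and $\tilde\nu=\nu_1$.

\begin{definition}
The collection $\nu$ is \textbf{atomic} if $\tilde\nu$ is atomic. Its
\textbf{linear dependency currents} are then
\begin{align*}
\LDm(\nu)&=\pi_*\bigl(\Div(\tilde\nu)\bmod 2\bigr)&&\text{for all }q,\\
\LD(\nu)&=\pi_*\Div(\tilde\nu)&&\text{for $q$ odd or $q=n$.}
\end{align*}
\end{definition}

\begin{note}
For $q=n$ we have $\LD(\nu)=\Div(\nu_1)$. For odd $q<n$ the overall sign of
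$\LD(\nu)$ depends on an orientation convention. Everything below holds for
either choice.
\end{note}

\begin{theorem}\label{dep}
Let $\nu$ be atomic. Then $\LDm(\nu)$ is a closed mod 2 locally integrally
flat current of degree $q$. If $q$ is odd or $q=n$, it is the reduction of
$\LD(\nu)$, which is a closed $\Z_F$-twisted locally integrally flat
current. Both are supported in the linear dependency set of $\nu$. Their
classes are the slant products
\[
[\LDm(\nu)]=\rho\,e(H_{m-1})/[\PP^{m-1}],\qquad
[\LD(\nu)]=\pm\,e(H_{m-1})/[\PP^{m-1}].
\]
\end{theorem}

\begin{proof}
The map $\pi$ is smooth and proper. So $\pi_*$ preserves local
rectifiability and commutes with $d$ up to sign. It also commutes with
reduction mod 2 and with restriction to open subsets of $X$. Now apply
Theorem \ref{div} to $\tilde\nu$, and use (F2).
\end{proof}

\section{The Stiefel--Whitney classes}

It remains to evaluate the two slant products. Let
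$\beta:H^{q-1}(X,\Z_2)\to H^q(X,\Z_F)$ be the Bockstein homomorphism of the
sequence $0\to\Z_F\xrightarrow{2}\Z_F\to\Z_2\to0$. For odd $q$ the
\textbf{twisted integral Stiefel--Whitney class} is defined, as in
\cite[4.9]{HZ}, by
\[
\widetilde W_q(F)=\beta\,w_{q-1}(F).
\]

\begin{theorem}[Harvey--Zweck]\label{main}
Let $\nu$ be an atomic collection of $m=n-q+1$ sections of a real rank $n$
bundle $F\to X$, where $1\le q\le n$.
\begin{enumerate}
\item The current $\LDm(\nu)$ represents $w_q(F)\in H^q(X,\Z_2)$.
\item If $q$ is odd, $\LD(\nu)$ represents
$\widetilde W_q(F)\in H^q(X,\Z_F)$. This class satisfies
$2\widetilde W_q(F)=0$ and $\rho\,\widetilde W_q(F)=w_q(F)$.
\item If $q=n$, $\LD(\nu)$ represents the twisted Euler class $e(F)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
If $\mu$ is a second atomic collection of $m$ sections, then
$\LDm(\nu)-\LDm(\mu)=dR$ for a mod 2 locally rectifiable current $R$. If
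$q$ is odd or $q=n$, then $\LD(\nu)-\LD(\mu)=dR'$. If $q$ is odd, then
$2\,\LD(\nu)=dR''$. Here $R'$ and $R''$ are $\Z_F$-twisted and locally
rectifiable.
\end{corollary}

\begin{proof}[Proof of the corollary]
Each left side has class zero. By (F1) it has the form $d(A+dB)=dA$, with
$A$ locally rectifiable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (3) is Theorem \ref{div}. For the other parts, triangulate $X$, and
give $\PP^m$ its usual cells $c_0,\dots,c_m$, the closure of $c_j$ being
$\PP^j$. Lift the cells to hemispheres. With the usual orientations, the
boundary of the $j$th hemisphere is $c_{j-1}+(-1)^j\alpha c_{j-1}$, where
$\alpha$ is the antipodal map. On $\Z_U^{\otimes n}$ this map acts by
$(-1)^n$. So the cellular chains of $\PP^m$ with coefficients in
$\Z_U^{\otimes n}$ satisfy
\begin{equation}\label{cells}
\partial c_j=\bigl(1+(-1)^{j+n}\bigr)c_{j-1}.
\end{equation}

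Choose a cellular cocycle $z$ on $X\times\PP^m$, with coefficients in
$\Z_F\otimes\Z_U^{\otimes n}$, which represents $e(H_m)$. Define
$\Z_F$-valued cochains on $X$, of degrees $q-1$ and $q$, by
\[
z_{q-1}(\tau)=z(\tau\times c_m),\qquad
z_q(\sigma)=z(\sigma\times c_{m-1}).
\]
The restriction of $z$ to $X\times\PP^{m-1}$ represents $e(H_{m-1})$. The
chain $c_{m-1}$ is the fundamental cycle of $\PP^{m-1}$ mod 2, and is a
twisted fundamental cycle when $q$ is odd. So Theorem \ref{dep} gives
\begin{equation}\label{classes}
[\LDm(\nu)]=[z_q\bmod2],\qquad\text{and}\qquad
[\LD(\nu)]=\pm[z_q]\quad\text{for odd }q.
\end{equation}

Put $a=w_1(U)$. By the splitting principle (or \cite[Problem 7-C]{MS}), the
reduction of $z$ represents
\[
w_n(U^*\otimes F)=\sum_{j}w_{n-j}(F)\times a^j .
\]
Since $a^j$ takes the value $1$ on $c_j$, it follows that
\begin{equation}\label{lifts}
[z_{q-1}\bmod2]=w_{q-1}(F),\qquad [z_q\bmod2]=w_q(F).
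\end{equation}
This proves (1).

Now let $q$ be odd. Then $m+n$ is even, and $\partial c_m=2c_{m-1}$ by
\eqref{cells}. For each $q$-simplex $\sigma$,
\[
0=z\bigl(\partial(\sigma\times c_m)\bigr)
=z(\partial\sigma\times c_m)-2z(\sigma\times c_{m-1}).
\]
In other words,
\[
\delta z_{q-1}=2z_q .
\]
By \eqref{lifts} and the definition of the Bockstein, this says that
$[z_q]=\beta\,w_{q-1}(F)=\widetilde W_q(F)$. It also shows that
$2[z_q]=0$, so the sign in \eqref{classes} is immaterial. The reduction of
$[z_q]$ is $w_q(F)$ by \eqref{lifts}. This proves (2).
\end{proof}

\begin{note}
The torsion assertion concerns odd $q$ only. For even $q=n$ the class
$e(F)$ can have infinite order, as it does for $F=TS^2$.
\end{note}

\section*{Appendix. Flat currents and cohomology}

Statements (F1) and (F2) are classical (cf.\ \cite[4.4]{F}) and do not
involve atomicity. We derive them here for the reader's convenience. The
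approach through soft sheaves is that of the appendix to \cite{HZ}.

Three facts about sheaves on a paracompact space are used
\cite[II.3--4]{G}. Softness is a local property. If the first two terms of
a short exact sequence are soft, then so is the third, and the sequence of
global sections is exact. Soft resolutions compute cohomology, naturally in
the resolution.

\begin{proof}[Proof of \textup{(F1)}]
Let $N=\dim Y$. Let $\cR^k$ be the sheaf of locally rectifiable $L$-twisted
currents of degree $k$. Let $\cI^k$ be the subsheaf of those $B$ for which
$dB$ is also locally rectifiable. Let $\cF^k$ be the sheaf of currents
which are locally of the form $A+dB$. The maps $B\mapsto(-dB,B)$ and
$(A,B)\mapsto A+dB$ give an exact sequence
\[
0\to\cI^{k-1}\to\cR^k\oplus\cR^{k-1}\to\cF^k\to0 .
\]
Suppose a section of $\cR^k$ or $\cI^k$ is given near a compact set $K$ in
a chart. Cut it off to $\{\operatorname{dist}(\cdot,K)<r\}$ and extend it
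by zero. For almost every small $r$ the result is a section of the same
sheaf, because the new boundary is a rectifiable slice
\cite[4.2.1, 4.3.6]{F}. So $\cR^k$ and $\cI^k$ are soft. Consequently
$\cF^k$ is soft, and each of its global sections is globally of the form
$A+dB$.

In the same way, the sequence
$0\to\cF^k\xrightarrow{2}\cF^k\to\cF^k/2\cF^k\to0$ shows that the quotient
sheaf is soft, and that its global sections are the mod 2 currents. This
quotient is independent of $L$, since local trivializations of $L$ differ
by signs.

Next we check that $\cF^*$ resolves $L$. A closed section of $\cF^0$ is
locally a constant integer. Let $k>0$ and let $A+dB$ be closed near $y$, so
that $dA=0$ there. After cutting off, $A$ is a compactly supported integral
current in $\R^N$ whose boundary vanishes near $y$. The deformation theorem
\cite[4.2.9]{F} gives $A=Q+E+dS$. Here $S$ is integral, $Q$ lies in the
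$(N-k)$-skeleton of a cubical grid of any prescribed mesh $\varepsilon$,
and $E$ is supported within distance $\mathrm{const}\cdot\varepsilon$ of
the support of $dA$. Choose a fine grid whose $(N-k)$-skeleton misses $y$.
Then $A+dB=d(S+B)$ near $y$.

Thus $\cF^*$ is a soft resolution of $L$. By the long exact sequence of
cohomology sheaves, $\cF^*/2\cF^*$ is a soft resolution of $L/2L=\Z_2$. The
quotient map is a map of resolutions, so it induces $\rho$.
\end{proof}

\begin{proof}[Proof of \textup{(F2)}]
Pullback to a vector bundle is locally the product with $\R^n$. It
preserves local rectifiability and gives a map of resolutions, so it
induces the usual pullback.

Locally finite smooth singular chains with coefficients in
$L\otimes\Z_{TY}$, graded by codimension, give the resolution of $L$ that
yields Poincar\'e duality (cf.\ \cite{B}). Integration maps this resolution
to $\cF^*$, with the usual signs relating $\partial$ and $d$. So a cycle,
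viewed as a current, represents its Poincar\'e dual, and every class arises
in this way. Integration commutes with proper pushforward. Hence
pushforward of currents is Poincar\'e dual to pushforward of cycles. For
$\pi:X\times P\to X$ this is the slant product, by the standard identity
\[
\pi_*\bigl(x\cap([X]\times[P])\bigr)=\pm\,(x/[P])\cap[X]
\]
(see \cite[Ch.~VII]{D}). The same argument applies mod 2.
\end{proof}

\end{document}
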